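\documentclass[a4paper,12pt]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[Curves with a Common Transversal]{Curves with a Common Transversal Intersecting At Most Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c$ be a nonseparating simple closed curve on an oriented surface of genus $g$ and Euler characteristic $\chi<0$. We show that the largest possible number of non-homotopic simple closed curves that cross $c$ exactly once, and cross each other at most once, is $2g|\chi|$. This is the optimal bound on the degree in the intersection graph of a $1$-system. On a closed surface it follows that the largest $1$-system in which one curve meets all the others has $(2g-1)^2$ curves.
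\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected oriented surface of genus $g\geq 1$, with $n\geq 0$ punctures and Euler characteristic $\chi<0$. A \emph{$1$-system} on $S$ is a set of essential nonperipheral simple closed curves, any two of which are non-homotopic and intersect at most once. A \emph{transversal} of a $1$-system is a nonseparating simple closed curve that crosses each of its curves exactly once.

\begin{theorem}\label{thm:main}
The largest number of curves in a $1$-system on $S$ with a transversal is
$$2g|\chi|.$$
\end{theorem}

If a curve in a $1$-system meets some of the others, then it is their transversal. Conversely, a transversal can be added to its $1$-system. Thus we have the following.

\begin{cor}\label{cor:degree}
A curve in a $1$-system on $S$ intersects at most $2g|\chi|$ of the others, and this is attained on every $S$. If $S$ is closed, then the largest $1$-system in which some curve intersects all the others has cardinality
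$$(2g-1)^2.$$
\end{cor}

\begin{rmk}
The size of the largest $1$-system with no further condition is unknown, and we do not determine it. We expect it to be $(4+o(1))g^2$ for closed surfaces, but our proof depends on the transversal.
\end{rmk}

\medskip\noindent\textbf{Previous Results.}
Juvan, Malni\v{c} and Mohar showed that the size of a $1$-system on a given surface is bounded \cite{JMM}, and Farb and Leininger asked how large it can be. Malestein, Rivin and Theran found the answer $12$ for the closed surface of genus $2$, and constructed $1$-systems with about $g^2$ curves \cite{MRT}. Another quadratic construction is due to Aougab \cite{A}. Przytycki proved a cubic upper bound \cite{P}. It was lowered by Aougab, Biringer and Gaster \cite{ABG}, then by Greene to order $g^2\log g$ \cite{G}, and recently by Aougab and Gaster to $2016|\chi|^2+338|\chi|$ \cite{AG}. The last article asks for the exact maximum.

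The arguments in \cite{P}, \cite{ABG} and \cite{G} all start from the degree problem: how many curves of a $1$-system can intersect a given one? Przytycki bounded this number by $4|\chi|(|\chi|+1)$, by cutting along the given curve and counting arcs \cite[proof of Thm 1.4]{P}. Extensions of his estimate appear in \cite[Thm 1.4]{ABG} and \cite[Lem 2]{G}. Corollary~\ref{cor:degree} solves the degree problem exactly.

Our proof uses linear algebra in place of counting arcs, and it borrows three ideas. The mod $2$ intersection form was applied to $1$-systems in \cite{MRT}. Taking the tensor product of orthogonal representations of a graph and of its complement goes back to Lov\'asz \cite{L}, and Haemers \cite{H} used such rank arguments over general fields. Showing that a quadratic form over a field of rational functions of characteristic $2$ does not vanish, by means of derivations, is a technique of Papadakis and Petrotou \cite{PP}.

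\medskip\noindent\textbf{Organisation.}
Section~\ref{sec:examples} gives $1$-systems attaining the bound. Section~\ref{sec:outline} assigns a vector to each curve and derives the upper bound from two propositions. The first says that these vectors are independent except in one configuration, and is proved in Section~\ref{sec:relations}. The second handles that configuration, and is proved in Section~\ref{sec:grids}.

\section{Examples}\label{sec:examples}

\subsection{Preliminaries}

All curves are simple and closed, and all intersections are transverse. We write $\alpha\cdot\beta$ for the intersection number mod $2$. Two curves that intersect exactly once are nonseparating, and hence essential and nonperipheral, and they are not homotopic to each other. We will also use the standard fact that two disjoint essential homotopic curves bound an annulus without punctures.

\subsection{Lower bound for closed surfaces}\label{subs:closed}

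Let $g\geq 2$. Indices in this subsection are taken modulo $4g$. For each odd index $y$ let $P_y$ be a square with vertices named $A,C,B,D$ in this cyclic order, and with diagonals $r_y=AB$ and $r'_y=CD$. We glue the $2g$ squares as follows, respecting the names of the vertices.
\begin{itemize}
\item For $x\equiv 2 \pmod 4$, we glue $P_{x-1}$ to $P_{x+1}$ along the sides $CA$ and $BD$, which become edges $s_x$ and $s'_x$.
\item For $j\equiv 0 \pmod 4$, we glue $P_{j-1}$ to $P_{j+1}$ along the sides $CB$ and $AD$, which become edges $b_j$ and $b'_j$.
\end{itemize}
The resulting closed surface $\Sigma$ can be oriented by orienting the squares alternately. It has $4$ vertices, $4g$ edges and $2g$ faces, so it has genus $g-1$. From each vertex there issues one edge or diagonal of each index, in the natural cyclic order. The square $P_{j+1}$ lies on one side of the edge $b_j$, and so this order is clockwise at one of $B,C$ and counterclockwise at the other.

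Remove small discs around $B$ and $C$. Identify each boundary circle with $\R/4g\Z$ so that the edge or diagonal of index $i$ meets it at $i$. Glue in the annulus $T=\R/4g\Z\times[0,1]$, with its bottom at $C$ and its top at $B$. We obtain a closed orientable surface $S$ of genus $g$. Let $c$ be the core of $T$.

Consider pairs of integers $(x,y)$ with $x<y<x+4g$, up to adding the same multiple of $4g$ to both. We use two types of pairs, and assign to each a path in $\Sigma$ from $C$ to $B$.
\begin{enumerate}[(I)]
\item If $x\equiv 2\pmod 4$ and $y$ is odd, the path follows $s_x$ to $A$ and then $r_y$.
\item If $x$ is odd and $y\equiv 2\pmod 4$, the path follows $r'_x$ to $D$ and then $s'_y$.
\end{enumerate}
We replace each edge and diagonal by parallel strands, one for each path using it, and join the strands by chords in small discs around $A$ and $D$. We order the strands so that paths sharing an edge or a diagonal become disjoint. (The chords are then arranged like the sides and diagonals of a convex polygon with truncated vertices.) We keep each endpoint on $\partial T$ at distance less than $\frac14$ from its index. The curve $\gamma(x,y)$ consists of the path and of the straight segment in $T$ from near $(x,0)$ to near $(y,1)$. It crosses $c$ once.

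\begin{lemma}\label{lem:once}
The curves $\gamma(x,y)$ pairwise intersect at most once.
\end{lemma}

\begin{proof}
Each segment in $T$ has horizontal displacement strictly between $0$ and $4g$, so two segments intersect at most once. Moreover, the segments of $(x,y)$ and $(x',y')$ are disjoint if
\begin{equation}\label{eq:disjoint}
0<x'-x<4g \quad\text{and}\quad 0<y'-y<4g.
\end{equation}
Two paths also intersect at most once, so it suffices to verify \eqref{eq:disjoint} when they do.

Paths of the same type intersect only if their pairs of indices are interlaced in $\Z/4g\Z$. After a translation, and possibly an exchange of the pairs, we then have $x<x'<y<y'<x+4g$, which gives \eqref{eq:disjoint}. A path $(x,y)$ of type~I intersects a path $(x',y')$ of type~II only if $r_y$ and $r'_{x'}$ lie in the same square. Then we may take $x'=y$, which again gives \eqref{eq:disjoint}.
\end{proof}

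\begin{lemma}\label{lem:count}
The curves $\gamma(x,y)$ represent at least $4g(g-1)$ homotopy classes.
\end{lemma}

\begin{proof}
Orient the paths from $C$ to $B$. All the curves then cross $c$ in the same direction, so homotopic ones have the same class in $H_1(S,T;\Z)=H_1(\Sigma,\{B,C\};\Z)$. Orient the edges as they were written above, and consider the free abelian group on symbols $\bar s_x,\bar b_j$. Send $s_x,s'_x$ to $\bar s_x$ and $b_j,b'_j$ to $\bar b_j$. This kills the boundary of each square, and so defines a homomorphism on $H_1(\Sigma,\{B,C\};\Z)$. Its values on the curves of types I and~II are
$$\gamma(x,j\pm1)\mapsto \bar b_j+(\bar s_x-\bar s_{j\pm 2}),\qquad
\gamma(j\pm 1,y)\mapsto \bar b_j-(\bar s_y-\bar s_{j\pm2}).$$
For each of the $g$ indices $j$ we obtain $4(g-2)+2+1=4g-5$ distinct values. The value $\bar b_j$ is taken on both $\gamma(j-2,j-1)$ and $\gamma(j+2,j+1+4g)$. The segments of these two curves intersect, since the horizontal distance between them grows from about $4$ to about $4g+2$. By Lemma~\ref{lem:once} the two curves intersect exactly once, so they are not homotopic. Hence each $j$ contributes at least $4g-4$ homotopy classes.
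\end{proof}

Keeping one curve from each homotopy class, we obtain a $1$-system with transversal $c$ and with at least $4g(g-1)=2g|\chi|$ curves.

\subsection{Lower bound for punctured surfaces}

We add punctures at a point where many curves cross, as in \cite{MRT}. For $g\geq 2$, consider the $2g$ curves $\gamma(2,y)$ with $y=3,5,\dotsc,4g+1$. Their strands along $s_2$ appear in this order, starting from the side of $P_3$. We may therefore place their endpoints on the bottom of $T$ at $2-\varepsilon y$, for a small $\varepsilon>0$, and their endpoints on the top of $T$ at $y$. Their segments then cross at a common point, of height $\varepsilon/(1+\varepsilon)$, which lies on no other curve. In particular these $2g$ curves are pairwise non-homotopic, and we may assume that all of them were kept.

Put $n$ punctures on a very short horizontal segment through this point. Replace each of the $2g$ curves by $n+1$ parallel copies, with one puncture between consecutive copies. Copies of different curves remain non-homotopic and intersect as often as the originals. Two copies of the same curve bound a punctured annulus on one side and a surface of genus $g-1\geq 1$ on the other, so they are not homotopic. This gives $4g(g-1)+2gn=2g|\chi|$ curves.

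For $g=1$ we do the same with the curves of slopes $0$ and $1$ on the torus, taking $c$ of slope $\infty$. The first and last copy of each curve are now homotopic, and $2n=2g|\chi|$ curves remain.

\section{Outline of the proof of the upper bound}\label{sec:outline}

From now on $\cC$ is a $1$-system on $S$ with a transversal $c$. We may assume that $\cC$ is finite and that no three curves of $\cC\cup\{c\}$ pass through one point.

We will assign to the curves of $\cC$ vectors spanning a totally isotropic subspace of a space of dimension $4g|\chi|$. The bound follows whenever these vectors are independent. Most of the work in proving independence concerns homologous curves, and we begin by describing them.

\subsection{Regions and grids}

A \emph{family} is a nonempty set of curves of $\cC$ that have the same class in $H_1(S;\F_2)$. Two curves of a family intersect an even number of times, and so they are disjoint. Any other curve of $\cC$ crosses either all of them or none of them. The \emph{regions} of a family are the closures of its complementary components.

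\begin{lemma}\label{lem:regions}
Consider a family of $m\geq 2$ curves.
\begin{enumerate}[(i)]
\item It has $m$ regions. Each is bounded by two curves that are consecutive along $c$, and meets $c$ in a single arc.
\item At most one region contains punctures. A region without punctures has positive genus.
\item Let $R$ be a region without punctures, and let $\beta\in\cC$ be a curve in $R$ whose class differs from that of the family. Then $R$ contains every curve of $\cC$ in the class of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two curves of the family are nonseparating and together bound a compact subsurface. They thus divide $S$ into two sides, at least one of which has no punctures. Each side is bounded by both curves and contains one of the two arcs into which they divide $c$. A third curve of the family lies on the same side as its point on $c$. This proves (i). Part (ii) follows, since the curves are not homotopic.

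For (iii), let $\partial R=\alpha\cup\alpha'$, and suppose that a curve $\beta'$ in the class of $\beta$ lies outside $R$. Then $\beta\cup\beta'$ separates $\alpha$ from $\alpha'$, because it does so along $c$. If $U$ is its side containing $\alpha$, then $R\cap U$ is compact and has boundary $\alpha\cup\beta$. This is impossible, as $\alpha$ and $\beta$ have distinct classes.
\end{proof}

\begin{defn}
Suppose that $S$ is closed. A \emph{grid} is a pair of families $\{\alpha_i\}$ and $\{\beta_j\}$, each with at least two curves, whose classes add up to the class of $c$. Then $\alpha_i\cdot\beta_j=\alpha_i\cdot c=1$, so each $\alpha_i$ crosses each $\beta_j$ once. A \emph{cell} is the intersection of a region of the first family with a region of the second.

A grid is \emph{split} if the regions of both families can be coloured black and white so that both colours occur in the first family, and each cell lying in two regions of different colours is a disc.
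\end{defn}

\begin{lemma}\label{lem:cells}
Each cell of a grid is a connected surface whose boundary is a single quadrilateral. The genera of the cells add up to $g-1$, and each region contains a cell of positive genus.
\end{lemma}

\begin{proof}
A curve of one family meets each region of the other in one arc. Hence the boundary of a cell consists of four arcs forming one circle, and so the cell is connected. If there are $N$ cells, then the grid has $N$ vertices and $2N$ edges. Therefore $2-2g=-N+\sum(1-2h)$, where $h$ runs over the genera of the cells. Finally, a region whose cells are all discs is an annulus, contrary to Lemma~\ref{lem:regions}(ii).
\end{proof}

\subsection{Twisted homology}

Let $S'$ be the surface $S$ cut along $c$, with boundary curves $c^+,c^-$, both oriented as $c$ is. Let $\Lambda$ be the quotient of $H_1(S';\Z)/\langle c^++c^-\rangle$ by its torsion subgroup. If $n=0$, then $\Lambda$ has a basis consisting of $2g-2$ curves on the handles of $S'$. If $n\geq 1$, then the basis includes in addition $c^+$ and the loops around all punctures but one. The loop around the last puncture is $\pm 2c^+$ minus the sum of the others, so it is nontrivial in $\Lambda$ as well. Since $\chi<0$, the group $\Lambda$ is nontrivial.

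Write $\Lambda$ multiplicatively, with basis $t_1,\dotsc,t_d$, and let
$$K=\F_2(t_1,\dotsc,t_d).$$
We call the elements of $\Lambda\subset K$ \emph{monomials}. A monomial is \emph{square-free} if all its exponents are $0$ or $1$. The square-free monomials form a basis of $K$ over its subfield of squares.

Let $\nu\colon\pi_1S'\to\Lambda$ be the natural map, and take the local system on $S'$ with fibre $K\oplus K$ and holonomy $\mathrm{diag}(\nu,\nu^{-1})$. Since $\nu(c^-)=\nu(c^+)^{-1}$, we can glue it along $c$ by exchanging the two coordinates. We obtain a local system $E$ on $S$, whose structure group consists of the matrices
$$\begin{pmatrix} t&0\\0&t^{-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix} 0&t^{-1}\\t&0\end{pmatrix},\qquad t\in\Lambda.$$
By a \emph{frame} of $E$ we always mean one belonging to this structure. The holonomy of a loop is diagonal exactly when the loop crosses $c$ an even number of times. The structure group preserves the quadratic form $q(x,y)=xy$ and the nondegenerate bilinear form $xy'+x'y$.

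Sending each of the two matrices to $t$ modulo squares is a homomorphism. It induces a homomorphism
$$\theta\colon H_1(S;\F_2)\to\Lambda/\Lambda^2.$$

\begin{lemma}\label{lem:E}
\begin{enumerate}[(i)]
\item Suppose that $u\in H_1(S;\F_2)$ is nonzero, $u\cdot c=0$ and $\theta(u)=1$. Then $S$ is closed and $u$ is the class of $c$.
\item The space $H_1(S;E)$ has dimension $2|\chi|$, and its intersection form is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $u$ with $u\cdot c=0$ form the group $H_1(S';\F_2)/\langle c^++c^-\rangle$, on which $\theta$ is induced by $\nu$. Part (i) now follows from the description of the basis of $\Lambda$.

A matrix $\mathrm{diag}(t,t^{-1})$ with $t\neq 1$ does not have eigenvalue $1$. Since $\Lambda$ is nontrivial, we have $H_0(S;E)=H_2(S;E)=0$, and the Euler characteristic gives the dimension of $H_1(S;E)$. For the same reason $E$ has no homology on a circle around a puncture. The intersection form is therefore nondegenerate, by Poincar\'e--Lefschetz duality.
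\end{proof}

Let $\alpha\in\cC$. Its holonomy has the form $(x,y)\mapsto(t^{-1}y,tx)$, and the fixed vectors are the multiples of $(1,t)$. Thus the flat sections of $E$ along $\alpha$ form a line. Let $\tau_\alpha$ be the square-free monomial representing $\theta(\alpha)$. Multiplying $(1,t)$ by a monomial, we get a flat section $e_\alpha$ with
$$q(e_\alpha)=\tau_\alpha.$$
It is the only such section, because squaring is injective in $K$. In every frame both coordinates of $e_\alpha$ are monomials. The curve $\alpha$ with coefficient $e_\alpha$ is a cycle, and we denote its class by $v_\alpha\in H_1(S;E)$.

Next let $\overline S$ be the surface $S$ with the punctures filled in, and let $W=H_1(\overline S;\F_2)\otimes K$. We equip $W$ with the symmetric bilinear form
$$\langle u,u'\rangle=u\cdot u'+(u\cdot c)(u'\cdot c).$$
It is nondegenerate: a vector $u$ in its radical equals $(u\cdot c)c$, which forces $u\cdot c=0$ and $u=0$. Let $a_\alpha\in W$ be the class of $\alpha$. For $\alpha,\beta\in\cC$ we have
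\begin{equation}\label{eq:a}
\langle a_\alpha,a_\beta\rangle=
\begin{cases}
0&\text{if $\alpha$ and $\beta$ cross,}\\
1&\text{if $\alpha$ and $\beta$ are disjoint or equal.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:isotropic}
The vectors $a_\alpha\otimes v_\alpha\in W\otimes H_1(S;E)$, for $\alpha\in\cC$, span a subspace of dimension at most $2g|\chi|$.
\end{lemma}

\begin{proof}
The space $W\otimes H_1(S;E)$ has dimension $4g|\chi|$, and the product of the two forms on it is nondegenerate. If $\alpha$ and $\beta$ cross, then $a_\alpha$ and $a_\beta$ are orthogonal. If they are disjoint or equal, then $v_\alpha$ and $v_\beta$ are represented by disjoint cycles, and so are orthogonal. The span is thus contained in its own orthogonal complement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The next two propositions are proved in Sections~\ref{sec:relations} and~\ref{sec:grids}.

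\begin{prop}\label{prop:relations}
If the vectors $a_\alpha\otimes v_\alpha$ are linearly dependent, then $S$ is closed and $\cC$ contains a split grid.
\end{prop}

\begin{prop}\label{prop:grids}
Assume that the upper bound in Theorem~\ref{thm:main} holds for all surfaces with at least one puncture. If $S$ is closed and $\cC$ contains a split grid, then $|\cC|\leq 4g(g-1)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was obtained in Section~\ref{sec:examples}. By Proposition~\ref{prop:relations} and Lemma~\ref{lem:isotropic}, we have $|\cC|\leq 2g|\chi|$ if $S$ has a puncture, and also if $S$ is closed and $\cC$ contains no split grid. Proposition~\ref{prop:grids} covers the remaining case.
\end{proof}

\section{Linear Relations}\label{sec:relations}

In this section we prove Proposition~\ref{prop:relations}. A relation gives a step function $f$ on $S$, which we decompose over the subfield of squares. Each component of $f$ jumps only across the curves of one or two families. By differentiating, we show that it vanishes on every handle avoiding those curves.

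\subsection{The step function}

Suppose that $\sum k_\alpha a_\alpha\otimes v_\alpha=0$ is a nontrivial relation, with $k_\alpha\in K$. After discarding some curves we may assume that all $k_\alpha$ are nonzero. In this section each family consists of \emph{all} the remaining curves in its class.

The relation says that a $1$-cycle with coefficients in $W\otimes E$ bounds a $2$-chain. We regard this chain as a flat section $F$ of $W\otimes E$ over the complement of the curves of $\cC$. It vanishes near the punctures, and it jumps by $k_\alpha a_\alpha\otimes e_\alpha$ across $\alpha$. There are no signs, as $K$ has characteristic $2$.

For $\alpha\in\cC$ consider the section $\langle a_\alpha,F\rangle$ of $E$. By \eqref{eq:a}, it does not jump across the curves that cross $\alpha$, and it jumps by $k_\beta e_\beta$ across every other curve $\beta$. In particular it is flat along each side of $\alpha$. Its values on the two sides are therefore $\lambda_\alpha^+e_\alpha$ and $\lambda_\alpha^-e_\alpha$, for constants $\lambda_\alpha^\pm\in K$ with
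$$\lambda_\alpha^++\lambda_\alpha^-=k_\alpha.$$

In a frame we write $F=(X,Y)$, with $X,Y\in W$. Consider a point of $\alpha$ lying on no other curve of $\cC$, and let $e_\alpha=(\mu,\mu')$ there, so that $\mu\mu'=\tau_\alpha$. Since $\langle a_\alpha,a_\alpha\rangle=1$, the values of $F$ on the two sides of $\alpha$ are
\begin{equation}\label{eq:sides}
X=\lambda_\alpha^\pm\mu\, a_\alpha+X_0,\qquad Y=\lambda_\alpha^\pm\mu' a_\alpha+Y_0,
\end{equation}
where $X_0,Y_0$ are orthogonal to $a_\alpha$ and are the same on both sides.

The function
$$f=\langle X,Y\rangle$$
does not depend on the frame, so it is locally constant away from the curves. By \eqref{eq:sides}, its jump across $\alpha$ is $\tau_\alpha(\lambda_\alpha^+)^2+\tau_\alpha(\lambda_\alpha^-)^2=\tau_\alpha k_\alpha^2$. There is a unique decomposition $f=\sum_\tau f_\tau$, where $\tau$ runs over the square-free monomials and each value of $f_\tau$ is $\tau$ times a square.

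Let $\cC_\tau=\{\alpha\in\cC:\tau_\alpha=\tau\}$. Then $f_\tau$ jumps only across the curves $\alpha\in\cC_\tau$, and there it jumps by $\tau k_\alpha^2\neq 0$. By Lemma~\ref{lem:E}(i), there are two possibilities for a nonempty $\cC_\tau$:
\begin{enumerate}[(a)]
\item $\cC_\tau$ is one family,
\item $S$ is closed, and $\cC_\tau$ is the union of two families whose classes add up to the class of $c$.
\end{enumerate}

\begin{lemma}\label{lem:sum}
The coefficients $k_\alpha$ of each family add up to zero. In particular, each family has at least two curves.
\end{lemma}

\begin{proof}
Suppose that the family lies in $\cC_\tau$. There is a loop that crosses each of its curves once and crosses no other curve of $\cC_\tau$. In case (a) we take $c$, and in case (b) we take a parallel copy of a curve of the other family. The jumps of $f_\tau$ along this loop add up to zero, so $\tau(\sum k_\alpha)^2=0$.
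\end{proof}

\begin{lemma}\label{lem:pairs}
For a family of $m$ curves, the $2m$ constants $\lambda_\alpha^\pm$ can be divided into $m$ pairs of equal ones.
\end{lemma}

\begin{proof}
Let $R$ be a region without punctures of any family, with $\partial R=\alpha\cup\alpha'$. We first claim that parallel transport along the arc $c\cap R$ takes $e_\alpha$ to $e_{\alpha'}$. Cutting $R$ along this arc gives a compact subsurface of $S'$ with one boundary circle. This circle is null-homologous in $S'$, and so has trivial holonomy. Thus the transport conjugates the holonomy of $\alpha$ to that of $\alpha'$, and matches their fixed lines. It also preserves $q$, and $\tau_\alpha=\tau_{\alpha'}$, so the claim follows.

Now follow the section $\langle a_\alpha,F\rangle=\langle a_{\alpha'},F\rangle$ along $c\cap R$. It jumps exactly at the curves $\beta$ lying in the interior of $R$. By Lemma~\ref{lem:regions}(iii) these curves form entire families. Take two curves of such a family that are consecutive along $c\cap R$. The region between them meets $c$ only in the subarc joining them, so it contains neither $\alpha$ nor $\alpha'$. Hence it lies in $R$ and has no punctures. By the claim, the vectors $e_\beta$ of this family are all parallel along $c\cap R$. Its jumps $k_\beta e_\beta$ therefore cancel, by Lemma~\ref{lem:sum}.

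Applying the claim to $R$ itself, we conclude that the constants on the sides of $\alpha$ and $\alpha'$ facing $R$ are equal. By Lemma~\ref{lem:regions}(ii) this pairs up all the constants except possibly two. These two are equal as well, since the sum of all $2m$ constants is $\sum k_\alpha=0$.
\end{proof}

\subsection{Differentiation}

\begin{lemma}\label{lem:vanishing}
Let $\delta$ be a curve with $\delta\cdot c=0$ and $\theta(\delta)\neq 1$ that is disjoint from the curves of $\cC_\tau$. Then $f_\tau=0$ on $\delta$.
\end{lemma}

\begin{proof}
Put $\delta$ in general position and choose a point $z\in\delta$ lying on no curve of $\cC$. Choose a frame at $z$ and transport it along $\delta$. In this moving frame, the coordinates $(X,Y)$ of $F$ change only when we cross a curve of $\cC$. When we return to $z$, the initial coordinates $(X,Y)$ have become $(tX,t^{-1}Y)$, where $t$ is a monomial representing $\theta(\delta)$.

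Some variable $t_i$ has an odd exponent in $t$. Let $\partial$ be the derivation $t_i\frac{d}{dt_i}$ of $K$. Then $\partial t=t$, and $\partial\mu/\mu\in\F_2$ for every monomial $\mu$. We let $\partial$ act on $W=H_1(\overline S;\F_2)\otimes K$ through the second factor. It kills each $a_\alpha$ and preserves the orthogonal complement of $a_\alpha$.

We compute in two ways the total change of $h=\langle\partial X,Y\rangle$ along $\delta$. Comparing the final value with the initial one, we get
$$\langle\partial(tX),t^{-1}Y\rangle-\langle\partial X,Y\rangle=\langle X,Y\rangle=f(z).$$
On the other hand, by \eqref{eq:sides} the values of $h$ on the two sides of a crossing with $\alpha$ are
$$\partial(\lambda_\alpha^\pm\mu)\,\lambda_\alpha^\pm\mu'+\langle\partial X_0,Y_0\rangle.$$
So at this crossing $h$ jumps by
$$\tau_\alpha\big(\lambda_\alpha^+\partial\lambda_\alpha^++\lambda_\alpha^-\partial\lambda_\alpha^-\big)+\frac{\partial\mu}{\mu}\,\tau_\alpha k_\alpha^2.$$
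The first term depends only on $\alpha$. Both $\tau_\alpha$ and the parity of $|\delta\cap\alpha|$ are constant on each family. By Lemma~\ref{lem:pairs}, the first terms therefore cancel when we sum over all crossings. It follows that $f(z)$ is a sum of terms $\tau_\alpha k_\alpha^2$, where $\alpha$ intersects $\delta$. None of these $\tau_\alpha$ equals $\tau$, and so $f_\tau(z)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
Choose $\alpha\in\cC$ and let $\tau=\tau_\alpha$.

Suppose that we are in case (a). The function $f_\tau$ is constant on the interior of each region of the family $\cC_\tau$. If the region contains a puncture, then this constant is zero, since $F$ vanishes near the puncture. Otherwise the region has positive genus, and this persists after cutting it along its arc of $c$. Its interior then contains a curve $\delta$ that lies on a handle and is disjoint from $c$. The class of $\delta$ is nonzero, and it differs from that of $c$ because $\delta\cdot\alpha=0$. By Lemma~\ref{lem:E}(i) we have $\theta(\delta)\neq 1$, so the constant is zero by Lemma~\ref{lem:vanishing}. Thus $f_\tau$ vanishes everywhere, although it jumps across $\alpha$. This is a contradiction.

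Hence we are in case (b), and by Lemma~\ref{lem:sum} the two families in $\cC_\tau$ form a grid. The regions of a family are arranged cyclically. By Lemma~\ref{lem:sum} again, we can assign to each region $R$ of either family a value $w(R)\in K$, so that the two regions of a family adjacent to its curve $\beta$ have values differing by $\tau k_\beta^2$. After adding a constant to the values in one family, we have $f_\tau=w(R)+w(R')$ on each cell $R\cap R'$.

If a cell $R\cap R'$ has positive genus, take a curve $\delta$ on a handle in its interior. It is disjoint from both families, so $\delta\cdot c=0$, and as before $\theta(\delta)\neq1$. Lemma~\ref{lem:vanishing} gives $w(R)=w(R')$.

Fix a region $R_0$ of the first family. Colour black all the regions with value $w(R_0)$, and colour the others white. The regions of the first family adjacent to $R_0$ are white, and every cell lying in regions of different colours is a disc. So the grid is split.
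\end{proof}

\section{Counting Curves using a Split Grid}\label{sec:grids}

\begin{proof}[Proof of Proposition~\ref{prop:grids}]
A cell of positive genus lies in two regions of the same colour, and we give it that colour. The other cells are left uncoloured. Let $g_1$ and $g_2$ be the total genus of the black cells and of the white cells, respectively. By Lemma~\ref{lem:cells} we have $g_1,g_2\geq 1$ and $g_1+g_2=g-1$.

Let $\alpha$ and $\beta$ be curves from the two families of the grid. Each $\gamma\in\cC$ satisfies $\gamma\cdot\alpha+\gamma\cdot\beta=\gamma\cdot c=1$. So $\gamma$ crosses no curve of one of the two families, and lies in a single region of that family. Consequently $\cC=\cC^1\cup\cC^2$, where $\cC^1$ consists of the curves avoiding the interiors of the white cells, and $\cC^2$ consists of those avoiding the interiors of the black cells.

Replace each white cell by a once-punctured disc. We obtain a surface $S_1$ of genus $g_1+1$, with at least one and at most $g_2$ punctures. It deformation retracts onto the part that it shares with $S$, so the curves of $\cC^1$ are pairwise non-homotopic on $S_1$.

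We now find a transversal of $\cC^1$ on $S_1$. The curve $c$ crosses each of the four sides of a white cell at most once, so it meets the cell in at most two arcs. An arc joining opposite sides is the whole intersection of $c$ with one of the two regions containing the cell. Thus if there are two arcs, then each of them joins adjacent sides. In all cases the arcs can be replaced by disjoint arcs in the punctured disc with the same endpoints. This turns $c$ into a curve on $S_1$ crossing each curve of $\cC^1$ exactly once.

By the bound for punctured surfaces, $|\cC^1|\leq 2(g_1+1)(2g_1+g_2)$. Symmetrically, $|\cC^2|\leq 2(g_2+1)(2g_2+g_1)$. Adding these gives
\begin{align*}
|\cC|&\leq 4(g_1^2+g_1g_2+g_2^2)+6(g_1+g_2)\\
&=4g(g-1)-2g_1(g_2-1)-2g_2(g_1-1)\leq 4g(g-1).\qedhere
\end{align*}
\end{proof}

\end{document}
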